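\documentclass[10pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}\usepackage{mathptmx}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title[Quasihomogeneous connections on surfaces]{A short proof of the classification of quasihomogeneous analytic affine connections on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dumitrescu and Guillot classified the torsion-free real-analytic affine connections on surfaces that are locally homogeneous somewhere but not everywhere, both as germs and on compact oriented surfaces. We give a short proof of both classifications. The local normal forms are obtained from the isotropy algebra and the Ricci tensor. The global models are given by one explicit formula, and they are recognized by applying the maximum principle to two functions on an annulus.
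\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the class of \emph{quasihomogeneous} connections on surfaces: those whose local Killing fields are transitive on a nonempty open set, but not everywhere. Throughout, surfaces are connected and real-analytic, and connections are affine, real-analytic and torsion-free. We give a new proof of the two theorems of Dumitrescu and Guillot~\cite{DG} that classify them, Theorem~\ref{local} for germs and Theorem~\ref{global} for compact oriented surfaces.

Locally homogeneous connections on surfaces were classified by Opozda~\cite{Op}. A short proof of her result was found by Brozos-V\'azquez, Garc\'ia-R\'io and Gilkey~\cite{BGG}, and Guillot and S\'anchez Godinez described the compact examples~\cite{GS}. Quasihomogeneity arises from Gromov's open-dense orbit theorem~\cite{Gr}, which gives local homogeneity on a dense open set and leaves undecided what happens on its complement. The complement is empty for unimodular analytic connections on compact surfaces~\cite{Du} and for analytic Lorentz metrics in dimension three~\cite{DM}. It was shown in~\cite{DG} that for general connections it need not be. We know of no proof of the classification other than the original one.

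In coordinates $(x,y)$ we write $\nabla=\nabla^0+\Gamma$, where $\nabla^0$ is the standard flat connection and $\Gamma=\sum\Gamma_{ij}^k\,dx_i\,dx_j\,\partial_k$ is regarded as a vector-valued quadratic form. Let $E=x\partial_x+y\partial_y$ and $\eta=x\,dy-y\,dx$, and let $\K$ denote the Lie algebra of Killing fields.

\begin{theorem}[\cite{DG}]\label{local}
Up to isomorphism, the germs of connections for which $\K$ is not transitive at the base point, but is transitive at points arbitrarily close to it, are the following.
\begin{description}
\item[Type $\I(n)$, $n\in\frac12\Z$, $n\geq\frac12$] The germ at $(0,0)$ of
\begin{equation}\label{I}
\Gamma=-2\gamma x^n\,dx\,dy\,\partial_x-\tfrac{\epsilon}{n}x^{2n+1}\,dy^2\,\partial_x-\phi x^n\,dy^2\,\partial_y,
\end{equation}
with $(n,\phi,\epsilon)\neq(1,-\gamma,-\gamma^2)$. Here $\K=\langle x\partial_x-ny\partial_y,\partial_y\rangle$.
\item[Type $\II(n)$, $n\in\frac12\Z$, $n\geq\frac52$] The germ at $(0,0)$, called $\II^0(n)$, or at $(0,1)$, called $\II^1(n)$, of
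\begin{equation}\label{II}
\Gamma=-2\gamma x^{n-3}\,dx\,\eta\,E-\tfrac{\epsilon}{n}x^{2n-4}\,\eta^2E-\phi x^{n-3}\,\eta^2\,\partial_y.
\end{equation}
Here $\K=\langle x\partial_x+(1-n)y\partial_y,x\partial_y\rangle$.
\item[Type $\III$] The germ at $(0,0)$ of
\begin{equation}\label{III}
\Gamma=-2\gamma\,\eta\,(dx\,\partial_x+dy\,\partial_y)-\tfrac{\epsilon}{2}\,\eta^2E.
\end{equation}
Here $\K=\mathfrak{sl}(2,\R)$, acting linearly.
\end{description}
In each case the real parameters are not all zero, and $\gamma=\phi=0$ if $n\notin\Z$. Isomorphic germs have the same type and the same $n$. If $n\notin\Z$, all the germs of a given type are isomorphic. Otherwise, two germs of the same type are isomorphic if and only if their parameters are related by $(\gamma,\phi,\epsilon)\mapsto(\mu\gamma,\mu\phi,\mu^2\epsilon)$, with $\mu>0$ for Type $\II^1(n)$, $n$ odd, and with $\mu\in\R^*$ in the remaining cases (omit $\phi$ for Type $\III$).
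\end{theorem}

For an integer $n\geq2$, let $\mathrm{T}(n)$ stand for Type $\I(n)$ if $n$ is even and for Type $\II^1(n)$ if $n$ is odd.

\begin{theorem}[\cite{DG}]\label{global}
\begin{enumerate}
\item\label{g1} For integers $n_2\geq n_1\geq2$ there is a connection $\nabla_{n_1,n_2}$ on $\R^2$, unique up to isomorphism, such that:
\begin{enumerate}
\item it is quasihomogeneous, and the types occurring at the points where it is not locally homogeneous are exactly $\mathrm{T}(n_1)$ and $\mathrm{T}(n_2)$;
\item some group of its automorphisms acts freely, properly discontinuously and cocompactly.
\end{enumerate}
\item\label{g2} Every compact oriented surface with a quasihomogeneous connection is a quotient of some $(\R^2,\nabla_{n_1,n_2})$.
\item\label{g3} The compact oriented quotients of $(\R^2,\nabla_{n_1,n_2})$ are tori. Up to orientation-preserving isomorphism, they are parametrized by $(k,\tau,[\theta])\in\Z_{>0}\times\R_{>0}\times\R/\Z$. On the torus with these parameters:
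\begin{enumerate}
\item the set of local homogeneity is dense, and consists of $2k$ cylinders if $n_1\neq n_2$ and of $k$ cylinders if $n_1=n_2$, bounded by simple closed geodesics;
\item there is a nonzero global Killing field $A$, unique up to scale; if it is scaled so that $[A,B]=B$ for a nonzero local Killing field $B$, its orbits have period $\tau$;
\item there are generators $\sigma_1,\sigma_2$ of the fundamental group, with $\sigma_1$ an orbit of $A$, along which $B$ continues to $e^\tau B$ and $\pm e^{\theta\tau}B$. The sign is $(-1)^{k(n_1+n_2)}$ if $n_1\neq n_2$, and $(-1)^{k(n_1+1)}$ if $n_1=n_2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
These statements correct a few details of those in the arXiv version of~\cite{DG}. The reflection $x\mapsto-x$ gives additional equivalences for $n\notin\Z$ and for Type $\II^1(n)$ with $n$ even; it is discussed in~\cite[\S5.3]{DG} but left out of the theorem. The word ``exactly'' in~(1a) is needed for uniqueness when $n_1=n_2$. In~(3) the quotients must be oriented, since Klein bottles also occur. Finally, the multiplier along $\sigma_2$ is given in~\cite{DG} as $e^{(\theta+k)\tau}$. The exponent corresponds to replacing $\sigma_2$ by $\sigma_2\sigma_1^k$, but the sign cannot be removed.
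\end{remark}

\begin{example}
On $\{(v,w):v+w\neq0\}$ let $X_1=(v+w)\partial_w$ and $X_2=(v+w)\partial_v$, and define a connection by $D_{X_i}X_i=-\frac12X_i$ and $D_{X_1}X_2=X_2$. Its pull-back by $(s,t)\mapsto(e^{-t}/\cos^2s,\,e^{-t}/\sin^2s)$ extends analytically to the whole plane, and the extension is $\nabla_{2,2}$. It is invariant under the translations in $\frac\pi2\Z\times\R$. All the models will be obtained in this way.
\end{example}

The original proof reduces to a two-dimensional Killing subalgebra, which may be commutative or not. It normalizes this subalgebra case by case, using resonances and the Briot--Bouquet theorem, and it solves the Killing equations for two families of connections on the affine group. The global models are then built by gluing and recognized through $(G,X)$-structures. The proof below does without these steps. For germs, a semisimple stabilizer provides coordinates in which $\nabla$ is already in normal form, and for a unipotent stabilizer the Ricci tensor provides the transverse coordinate. For compact surfaces, the holonomy and the shape of each annulus of local homogeneity follow from the fact that a submersion has no interior extremum.

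We keep from~\cite{DG} the invariant frames, the notion of marking, the idea that two markings determine the connection and exclude a third, and the use of the Poincar\'e--Hopf theorem. The geodesic coordinates of Section~\ref{semisimple} are those of~\cite[Lemma~3.1]{BGG}. The Killing fields $h(y)\partial_x$ used there appear in~\cite{DG,GS}, and a similar extremum argument excludes certain holonomies in~\cite{GS}. No result from these articles is assumed.

Section~\ref{killing} collects the background. Section~\ref{models} studies the local models and Section~\ref{germs} proves Theorem~\ref{local}. The global models and their quotients are described in Section~\ref{globalmodels}, and Section~\ref{compact} shows that there are no others.

\section{Killing fields and their isotropy}\label{killing}

We use the following classical facts. First, on a simply connected analytic manifold with an analytic connection, every germ of Killing field extends uniquely to a global analytic Killing field~\cite{No,Am,Gr}. Thus $\K$ does not depend on the point, and if it is transitive somewhere, it is transitive on a dense open set. Second, isomorphisms of germs of connections are linear in exponential coordinates~\cite[Ch.~VI]{KN}. Hence the algebra $\K_p$ of Killing fields vanishing at $p$ is, in these coordinates, a subalgebra of $\mathfrak{gl}(2,\R)$, and a Killing field is determined by its $1$-jet at $p$. Third, a flat connection has $\Gamma=0$ in exponential coordinates, and is therefore locally homogeneous. On a surface, flatness is equivalent to the vanishing of the Ricci tensor $\rho$, which need not be symmetric.

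\begin{lemma}\label{isotropy}
Suppose that $\nabla$ is not flat.
\begin{enumerate}
\item An element of $\K_p$ with a double eigenvalue is nilpotent.
\item We have $\dim\K_p\leq3$, with equality only for $\K_p=\mathfrak{sl}(2,\R)$. If $\dim\K_p\geq2$, then in suitable exponential coordinates $\K_p$ contains $B=x\partial_y$ and $A=\lambda x\partial_x+(\lambda-1)y\partial_y$ for some $\lambda\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the degree of the first nonzero term in the Taylor series of $\rho$ at $p$. This term is annihilated by $\K_p$. A linear field with a double eigenvalue $\lambda$ acts on covariant $2$-tensors of degree $k$ with the single eigenvalue $(k+2)\lambda$, so $\lambda=0$.

In particular, $\K_p$ contains no nonzero scalar, and embeds in $\mathfrak{pgl}(2,\R)\approx\mathfrak{sl}(2,\R)$. If it has dimension three it is perfect, hence traceless. If it has dimension at least two, it contains $A$ and $B\neq0$ with $[A,B]=B$. Then $B$ is nilpotent, say $B=x\partial_y$, and $A$ takes the stated form after we subtract a multiple of $B$.
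\end{proof}

\begin{lemma}\label{diagonal}
If $V\in\K$ is linear and diagonal in some coordinates, then $\ad V$ is diagonalizable on $\K$.
\end{lemma}

\begin{proof}
Taking $1$-jets at the origin embeds $\K$, compatibly with $\ad V$, in a space on which $\ad V$ is diagonal.
\end{proof}

\section{The local models}\label{models}

\subsection{Invariant frames}
Types $\I$ and $\II$ can be treated together. Put
\[
(v,m)=(y,n)\ \text{ in Type }\I,\qquad (v,m)=(y/x,n-1)\ \text{ in Type }\II,
\]
so that $v=x^{m-n}y$. In the coordinates $(x,v)$, the tensor~(\ref{II}) becomes~(\ref{I}) with $v$ in place of $y$. In these coordinates let
\begin{equation}\label{fields}
A=\tfrac1nx\partial_x-v\partial_v,\qquad B=\partial_v,\qquad X=-A-vB=-\tfrac1nx\partial_x,\qquad Y=-x^{-n}B.
\end{equation}
In the coordinates $(x,y)$ we have $A=\frac1n(x\partial_x-my\partial_y)$ and $B=x^{n-m}\partial_y$. These are Killing fields, they satisfy $[A,B]=B$, and they commute with $X$ and $Y$. Formulas~(\ref{I}) and~(\ref{II}) are both equivalent to
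\begin{equation}\label{frame}
\nabla_XX=-\tfrac1nX,\qquad\nabla_XY=\gamma X+\tfrac mnY,\qquad\nabla_YY=\epsilon X+\phi Y.
\end{equation}
This holds for $x>0$, and for all $x\neq0$ if $n\in\Z$. The maps
\begin{equation}\label{maps}
(x,v)\mapsto(px,qv+r),\qquad pq\neq0,
\end{equation}
are affine in $(x,y)$ and preserve $X$. They preserve each family of normal forms, the pull-back of the connection with parameters $(\gamma,\phi,\epsilon)$ having parameters
\begin{equation}\label{action}
(p^nq\,\gamma,\;p^nq\,\phi,\;p^{2n}q^2\,\epsilon).
\end{equation}
They carry $(A,B)$ to $(A+rB,qB)$, which is the general basis of $\langle A,B\rangle$ with the same bracket relation.

\subsection{The Killing algebra of Type $\I$}
Suppose that the only nonzero Christoffel symbols are $\Gamma_{12}^1=a(x)$, $\Gamma_{22}^1=b(x)$ and $\Gamma_{22}^2=c(x)$. Then $P\partial_x+Q\partial_y$ is a Killing field if and only if
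\begin{equation}\label{system}
\begin{aligned}
&P_{xx}+2aQ_x=0, &&Q_{xx}=0,\\
&P_{xy}+a'P+bQ_x+aQ_y=0, &&Q_{xy}+(c-a)Q_x=0,\\
&P_{yy}+b'P-bP_x+(2a-c)P_y+2bQ_y=0,\quad &&Q_{yy}+c'P-bQ_x+cQ_y=0.
\end{aligned}
\end{equation}

\begin{lemma}\label{killI}
For the connection~(\ref{I}), with $n\geq\frac12$ and $(\gamma,\phi,\epsilon)\neq0$, we have $\K=\langle A,B\rangle$ unless $(n,\phi,\epsilon)=(1,-\gamma,-\gamma^2)$. In that case $\K$ is transitive at the origin.
\end{lemma}

\begin{proof}
Here $a=-\gamma x^n$, $b=-\frac\epsilon nx^{2n+1}$ and $c=-\phi x^n$. We first show that the centralizer of $B=\partial_y$ in $\K$ is $\R B$. If $P$ and $Q$ depend only on $x$, the system says that $Q'$ is a constant $q$ and that
\[
P''=-2aq,\qquad a'P=-bq,\qquad(c-a)q=0,\qquad b'P=bP',\qquad c'P=bq.
\]
If $q\neq0$, then $c=a$, so $b=0$ and $a'P=0$. As the parameters are not all zero, $a'\neq0$. Thus $P=0$, contradicting the first equation. Hence $q=0$. If $P\neq0$, then $a=c=0$ and $P$ is a multiple of $b$, which has degree at least two. This contradicts $P''=0$.

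By Lemma~\ref{diagonal}, $\ad A$ is diagonalizable, and $\ad B$ raises its eigenvalues by one. So $\ad B$ is nilpotent and, having a one-dimensional kernel, is a single Jordan block. If $\dim\K>2$, there is therefore $W\in\K$ with $[B,W]=A$, and we may take it with $[A,W]=-W$. These two relations give
\[
W=(\tfrac1nxy+px^{1-n})\partial_x+(-\tfrac12y^2+qx^{-2n})\partial_y
\]
for some constants $p,q$. Since $W$ is analytic and has a nonzero $1$-jet, $q=0$, $p\neq0$ and $n=1$. For this field, (\ref{system}) reduces to $\gamma p=1$, $\phi p=-1$ and $3\epsilon p=\phi-2\gamma$. These equations have a solution exactly when $\phi=-\gamma$ and $\epsilon=-\gamma^2$, and then $W$ and $B$ are independent at the origin.
\end{proof}

\subsection{Connections with the symmetries of Type $\II$}

\begin{lemma}\label{formII}
Let $n\in\R^*$. Let $\nabla$ be a non-flat connection near a point $(0,y_0)$, with Killing fields $x\partial_x+(1-n)y\partial_y$ and $x\partial_y$. Then either $\nabla$ is given by~(\ref{II}), with $n$ and the parameters as in Theorem~\ref{local}, or $n=2$ and $\nabla$ is given by~(\ref{III}).
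\end{lemma}

\begin{proof}
The two fields are linear, so they preserve the tensor $\Gamma$. On $\{x>0\}$ they are independent, and they preserve the frame $(E,x^{1-n}\partial_y)$ and the coframe $(dx/x,x^{n-2}\eta)$. Hence $\Gamma$ is a combination, with constant coefficients, of the following tensors, grouped by the degree of their components:
\[
\begin{array}{c|c|c|c}
-1&-n-1&n-1&2n-1\\ \hline
x^{-2}dx^2E&x^{-n-1}dx^2\partial_y&x^{n-3}dx\,\eta\,E&x^{2n-4}\eta^2E\\
x^{-2}dx\,\eta\,\partial_y&&x^{n-3}\eta^2\partial_y&
\end{array}
\]
Each Christoffel symbol is a polynomial in $y$ whose coefficients are sums of real powers of $x$. Being analytic at $(0,y_0)$, it is a polynomial in $x$ and $y$. The four degrees are distinct, so each column contributes a polynomial, which vanishes if its degree is negative. If $n<0$, only $\Gamma_{11}^2$ survives; it depends only on $x$, and $\nabla$ is flat. Thus $n>0$ and $\Gamma$ has the form~(\ref{II}).

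If $\epsilon\neq0$, the component $x^{2n-4}y^3$ of the last column forces $2n-4\in\Z_{\geq0}$. If $(\gamma,\phi)\neq0$, then $n\in\Z$, and the third column has the components $2\gamma x^{n-2}y$ and $(2\gamma-\phi)x^{n-3}y^2$. So either $n\geq3$, or $n=2$ and $\phi=2\gamma$. For $n=2$ and $\phi=2\gamma$, formula~(\ref{II}) is~(\ref{III}).
\end{proof}

\section{Quasihomogeneous germs}\label{germs}

We now prove Theorem~\ref{local}. Let $\nabla$ be a germ at $0$ such that $\K$ has rank two on a dense open set, but not at $0$. It is not flat, and $\dim\K\geq2$.

\subsection{Fixed points}
Suppose that $\K=\K_0$, and take $A,B,\lambda$ as in Lemma~\ref{isotropy}. If $\dim\K=3$, then $\lambda=\frac12$. If $\dim\K=2$, then $\lambda\neq0$, for otherwise $A$ and $B$ would be everywhere collinear. Lemma~\ref{formII}, with $n=1/\lambda$, shows that $\nabla$ is of Type $\II^0$ or $\III$.

\subsection{One-dimensional orbits}
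Suppose that the values of $\K$ at $0$ form a line $L$. Then $\K_0$ has codimension one in $\K$, and the linear parts of its elements preserve $L$. We call the eigenvalue on the quotient by $L$ \emph{transverse}.

\subsubsection{Semisimple stabilizer}\label{semisimple}
Assume that some $V\in\K_0$ is not nilpotent, and choose it with nonzero transverse eigenvalue $\lambda$ if this is possible. By Lemma~\ref{isotropy}, $V$ has distinct eigenvalues, hence an eigenvector $e\notin L$. By Lemma~\ref{diagonal}, there is $B\in\K$ with $B(0)\neq0$ and $[V,B]=nB$ for some $n\in\R$. Give the coordinates $(x,y)$ to the image of $\exp_0(xe)$ under the flow of $B$ in time $y$. Then $B=\partial_y$, the Christoffel symbols depend only on $x$, and $\nabla_{\partial_x}\partial_x=0$. Since $V=\lambda x\partial_x$ along $\{y=0\}$ and $[V,B]=nB$,
\[
V=\lambda x\partial_x-ny\partial_y.
\]
If $\lambda=0$, then $V$ is collinear with $B$. Moreover, by the choice of $V$, all the elements of $\K_0$ are parallel to $L$ in exponential coordinates, hence collinear with $V$. Then $\K$ has nowhere rank two. So we may assume that $\lambda=1$.

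The invariance of $\Gamma$ under $V$ says that $\Gamma_{12}^2$, $a=\Gamma_{12}^1$, $b=\Gamma_{22}^1$ and $c=\Gamma_{22}^2$ are homogeneous in $x$, of degrees $-1$, $n$, $2n+1$ and $n$. By analyticity, each of them vanishes unless its degree is a nonnegative integer. If $n\leq0$, then $a$, $b'$ and $c$ are constants. By~(\ref{system}), $h(y)\partial_x$ is then a Killing field whenever $h''+(2a-c)h'+b'h=0$, and $\K$ is transitive at $0$. Thus $n>0$ and $\Gamma$ has the form~(\ref{I}). By Lemma~\ref{killI}, $\nabla$ is of Type $\I(n)$.

\subsubsection{Unipotent stabilizer}
Assume now that all the elements of $\K_0$ are nilpotent. In suitable exponential coordinates, $\K_0$ is spanned by $B=x\partial_y$, and $L$ is the $y$-axis. Let $\K=\langle A,B\rangle$. The bracket $[A,B]$ vanishes at $0$, so $[A,B]=\kappa B$ for some $\kappa\in\R$. This relation gives
\begin{equation}\label{unip}
A=xf(x)\partial_x+\big((f(x)-\kappa)y+g(x)\big)\partial_y,
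\end{equation}
and $f\not\equiv0$ because $\K$ has rank two somewhere.

We claim that \emph{there are $j\in\{1,2\}$ and an analytic function $F(x)$, vanishing at $0$ to a finite order $k>j$, such that $AF=j\kappa F$}. We use the identity
\[
U\cdot\rho(V,W)=\rho([U,V],W)+\rho(V,[U,W]),\qquad U\in\K.
\]
It gives $x\,\partial_y\rho_{12}=-\rho_{22}$, so $x$ divides $\rho_{22}$. If $\rho_{22}\not\equiv0$, take $F=\rho(B,B)=x^2\rho_{22}$ and $j=2$. If $\rho_{22}\equiv0$, take for $F$ a nonzero function among $\rho(A,B)=x^2f\rho_{12}$ and $\rho(B,A)=x^2f\rho_{21}$, and $j=1$. In both cases the identity gives $BF=0$ and $AF=j\kappa F$. If all three functions vanished, $\rho(A,A)=x^2f^2\rho_{11}$ would be annihilated by $A$ and $B$. It would be constant, hence zero, and $\nabla$ would be flat. The claim is proved.

Since $AF=xfF'\not\equiv0$, we have $\kappa\neq0$, and we scale $A$ so that $\kappa=1$. Let $n=k/j>1$. An analytic $k$-th root $\tilde x$ of $\pm F$ has a simple zero at $x=0$ and satisfies $A\tilde x=\tilde x/n$. In the coordinates $(\tilde x,y\tilde x/x)$, which we rename $(x,y)$, we still have $B=x\partial_y$, and~(\ref{unip}) holds with $f=1/n$. Write $g=\sum g_ix^i$, where $g_0\neq0$ since $A(0)\neq0$. Replacing $y$ by
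\[
y-n\sum_{i\geq0}\frac{g_i}{i+n-1}\,x^i
\]
preserves $B$ and removes $g$. The base point becomes $(0,y_0)$ with $y_0\neq0$, and we rescale $y$ so that $y_0=1$. Lemma~\ref{formII} now applies. The connection~(\ref{III}) is invariant under $\mathfrak{sl}(2,\R)$, which is transitive at $(0,1)$. Therefore $\nabla$ is of Type $\II^1(n)$.

\subsection{The Killing algebras of Types $\II$ and $\III$}
For~(\ref{II}) and~(\ref{III}) we have $\Gamma(E,E)=0$, so the coordinates are exponential at the origin. As $\Gamma\neq0$, these connections are not flat.

The algebra $\K$ is not transitive at the origin. In Type $\II$, and in Type $\III$ with $\gamma=0$, this is because $\Gamma$ vanishes there to order at least two, so that $\rho(0)=0$. In Type $\III$ with $\gamma\neq0$, the form $\omega=dx\wedge dy$ satisfies $\nabla\omega=3\gamma\,\eta\otimes\omega$. The curvature of the induced connection on $2$-forms is $3\gamma\,d\eta=6\gamma\,\omega$. So $\K$ preserves $\omega$, and hence $\eta$, which vanishes only at the origin.

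The orbit of the origin is not one-dimensional either. Otherwise, since $A\in\K_0$ is not nilpotent, Section~\ref{semisimple} would give a germ of Type $\I$, for which $\dim\K_0=1$. Thus $\K=\K_0$. By Lemma~\ref{isotropy}, this is $\mathfrak{sl}(2,\R)$ in Type $\III$. In Type $\II$, where $A$ has nonzero trace, it is $\langle A,B\rangle$. Together with Lemma~\ref{killI}, this shows that all the germs of Theorem~\ref{local} are quasihomogeneous and have the stated Killing algebras.

\subsection{Local isomorphisms}

\begin{lemma}\label{rigid}
Let $F$ be an isomorphism between germs, at points of $\{x=0\}$, of two of the connections~(\ref{I}) or~(\ref{II}) of Theorem~\ref{local}. Then both belong to the same family, they have the same $n$, and $F$ has the form~(\ref{maps}).
\end{lemma}

\begin{proof}
The map $F$ preserves $\{x=0\}$, where $\K$ is not transitive. It also preserves $[\K,\K]=\R B$, which vanishes on this line in Type $\II$ but not in Type $\I$. So the families agree. Let $n$ and $n'$ be the two exponents. After composing with a map~(\ref{maps}), we may assume that $F$ carries $(A,B)$ to the corresponding basis of the target.

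The function $x\circ F$ is annihilated by $B$, and $A$ multiplies it by $1/n'$. It is thus a multiple of $x^{n/n'}$ and, as it has a simple zero, $n=n'$ and $x\circ F=px$. Similarly, $v\circ F-v$ is annihilated by $B$ and multiplied by $-1$ by $A$, so it is a multiple of $x^{-n}$ on $\{x>0\}$. Its pole has order at most $n-m<n$, so it vanishes.
\end{proof}

Types $\II^0$ and $\II^1$ are distinguished by the rank of $\K$ at the base point. A map~(\ref{maps}) fixes the base point when $r=0$ in Type $\I$, always in Type $\II^0$, and when $pq=1$ in Type $\II^1$. By~(\ref{action}), the equivalences are those stated in Theorem~\ref{local}. In Type $\III$, isomorphisms are linear because the coordinates are exponential, and a linear map of determinant $\mu$ changes $(\gamma,\epsilon)$ into $(\mu\gamma,\mu^2\epsilon)$. This proves Theorem~\ref{local}.

\section{The global models}\label{globalmodels}

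\subsection{Markings}\label{markings}
Let $C$ be a simply connected surface with a connection and two everywhere independent Killing fields satisfying $[A,B]=B$. The linear systems
\begin{equation}\label{uv}
Au=-u,\quad Bu=0\qquad\text{and}\qquad Av=-v,\quad Bv=1
\end{equation}
are completely integrable, so their local solutions extend to $C$. Fix a solution $u>0$ of the first, which is unique up to scale. The solutions of the second form an affine line directed by $u$. The fields $Y=-uB$ and $X=-A-vB$ commute with $A$ and $B$, and $[X,Y]=Y$. Hence $\nabla$ has constant coefficients in the frame $(X,Y)$.

\begin{definition}
A field $X=-A-vB$ as above is a \emph{marking}, with \emph{weights} $(\alpha,\delta)$, if
\[
\nabla_XX=\alpha X,\qquad\nabla_XY=\gamma X+\delta Y,\qquad\nabla_YY=\epsilon X+\phi Y,
\]
with $\alpha<0$ and $\delta>\frac12$.
\end{definition}

This is the notion of~\cite{DG}, with two inequalities added. It does not change when $(A,B)$ is replaced by $(A+rB,qB)$. In a normal form of Type $\I$ or $\II$, the field $X$ of~(\ref{fields}) is a marking with weights $(-1/n,m/n)$ on each side of $\{x=0\}$. This follows from~(\ref{frame}) and the reflection $(x,v)\mapsto(-x,v)$.

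\begin{lemma}\label{two}
Suppose that $X_1\neq X_2$ are markings, with weights $(\alpha_i,\delta_i)$. Then
\begin{equation}\label{D}
\nabla_{X_i}X_i=\alpha_iX_i,\qquad\nabla_{X_1}X_2=(\delta_2-1)X_1+\delta_1X_2.
\end{equation}
There is no third marking, and $(\gamma,\phi)\neq(0,0)$ for both $X_1$ and $X_2$.
\end{lemma}

\begin{proof}
The difference $X_2-X_1$ is a nonzero constant multiple of $Y$. Hence $\nabla_{X_1}X_2\equiv\delta_1X_2$ modulo $X_1$, $\nabla_{X_2}X_1\equiv\delta_2X_1$ modulo $X_2$, and
\[
\nabla_{X_1}X_2-\nabla_{X_2}X_1=[X_1,X_2]=X_2-X_1.
\]
This gives~(\ref{D}). Three markings would lie on an affine line, and we could label them so that $X_3=pX_1+qX_2$ with $p<0<q$. The $X_1$-component of $\nabla_{X_3}X_3=\alpha_3X_3$ would give $\alpha_3=p\alpha_1+q(2\delta_2-1)>0$, a contradiction. Finally, if $\gamma=\phi=0$ for $X_1$, then $\nabla$ has the same coefficients in the frames $(X_1,Y)$ and $(X_1,-Y)$. Writing $X_2=X_1+\lambda Y$, we would get a third marking $X_1-\lambda Y$.
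\end{proof}

\subsection{The connection}
Let $n_1,n_2\geq2$ be integers, and let $m_i$ be the even element of $\{n_i-1,n_i\}$. On $\{(v,w):v+w\neq0\}$ consider
\begin{align*}
A&=-v\partial_v-w\partial_w,&X_1&=-A-vB=(v+w)\partial_w,\\
B&=\partial_v-\partial_w,&X_2&=-A+wB=(v+w)\partial_v.
\end{align*}
Let $D$ be the connection defined by~(\ref{D}) with $(\alpha_i,\delta_i)=(-1/n_i,m_i/n_i)$. It has the Killing fields $A,B$ and the markings $X_1,X_2$. In the plane with coordinates $(s,t)$, let $\ell_j=\{s=j\pi/2\}$, and let $C_j$ be the open strip between $\ell_j$ and $\ell_{j+1}$. On the strips, define
\begin{equation}\label{Phi}
\Phi(s,t)=(v,w)=\frac{e^{-t}}{\sin^{n_1}s\,\cos^{n_2}s}\,\big(\sin^{m_1}s,\ \cos^{m_2}s\big).
\end{equation}
The ratio $v/w=\sin^{m_1}s/\cos^{m_2}s$ is positive and has no critical points. So $\Phi$ is a local diffeomorphism into $\{vw>0\}$, and it pulls $A$ back to $\partial_t$.

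\begin{proposition}
The connection $\Phi^*D$ extends to a connection $\nabla_{n_1,n_2}$ on $\R^2$. It is of Type $\mathrm{T}(n_1)$ along $\ell_j$ for $j$ even, and of Type $\mathrm{T}(n_2)$ for $j$ odd.
\end{proposition}

\begin{proof}
The substitution $s\mapsto\frac\pi2-s$ exchanges the roles of $(v,n_1)$ and $(w,n_2)$, so we may take $j$ even. Write $(n,m)=(n_1,m_1)$. Near $\ell_j$ we have $v+w=\pm x^{-n}$, where $x$ is $e^{t/n}$ times an analytic function of $s$ with a simple zero at $j\pi/2$. The function $y=x^{n-m}v$ is $e^{-mt/n}$ times a nonvanishing analytic function of $s$. Thus $(x,y)$ are analytic coordinates along $\ell_j$, and $y\neq0$.

In these coordinates $A$, $B$ and $X_1$ are the fields $A$, $B$ and $X$ of~(\ref{fields}), and $X_1-X_2=\pm Y$, with the same sign on both sides of $\ell_j$. So $\Phi^*D$ is given by~(\ref{frame}), with the same constants on both sides, and $(\gamma,\phi)\neq0$ by Lemma~\ref{two}. This is~(\ref{I}) if $n$ is even and~(\ref{II}) if $n$ is odd. A map~(\ref{maps}) moves $(0,y)$ to the base point of Type $\mathrm{T}(n)$.
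\end{proof}

By Theorem~\ref{local}, $\K=\langle A,B\rangle$, and $\nabla_{n_1,n_2}$ is locally homogeneous exactly on the strips. The lines $\ell_j$ are geodesics, since $\Gamma_{22}=0$ on $\{x=0\}$ in the normal forms.

\subsection{The automorphisms and the quotients}
Let $\Lambda=\pi$ if $n_1\neq n_2$, and $\Lambda=\pi/2$ if $n_1=n_2$.

\begin{proposition}
The automorphisms of $\nabla_{n_1,n_2}$ are the maps $(s,t)\mapsto(\pm s+j\Lambda,t+t_0)$, with $j\in\Z$ and $t_0\in\R$.
\end{proposition}

\begin{proof}
These maps multiply $(v,w)$ by a constant and, if $n_1=n_2$, possibly exchange $v$ and $w$. So they are automorphisms. They permute the strips transitively, so it is enough to consider an automorphism $F$ preserving $C_0$. By Lemma~\ref{two}, $F$ permutes $X_1$ and $X_2$. If it exchanges them, their weights agree, so $n_1=n_2$ and we compose $F$ with $s\mapsto\frac\pi2-s$. We may thus assume that $F$ preserves both.

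Write $F^*A=A+rB$ and $F^*B=qB$. The relations $F^*X_i=X_i$ read
\[
(v-r,w+r)=q\,(v,w)\circ F.
\]
Hence $(v-r)(w+r)>0$ on $C_0$, and letting $t\to+\infty$ gives $r=0$. So $F$ preserves $v/w$, hence $s$, and it adds a constant to $t$. This holds on $C_0$, and everywhere by analyticity.
\end{proof}

The orientation-preserving automorphisms are thus the translations in $\Lambda\Z\times\R$, and the compact oriented quotients are the tori defined by the lattices in this group. The group is abelian, so distinct lattices give quotients that are not isomorphic as oriented surfaces. Each lattice has a basis $(0,\tau)$, $(k\Lambda,\theta\tau)$ with $\tau>0$ and $k\in\Z_{>0}$, and it determines $k$, $\tau$ and $\theta$ modulo $\Z$. The quotient contains $2k\Lambda/\pi$ cylinders of local homogeneity, and $A=\partial_t$ has period $\tau$ on it.

By~(\ref{Phi}), the translation by $(0,t_0)$ pulls $B$ back to $e^{t_0}B$. In particular, the only global Killing fields on the quotient are the multiples of $A$. The translation by $(\pi,0)$ multiplies $(v,w)$, and hence $B$, by $(-1)^{n_1+n_2}$. If $n_1=n_2$, the translation by $(\pi/2,0)$ changes $(v,w)$ into $(-1)^{n_1}(w,v)$, and multiplies $B$ by $(-1)^{n_1+1}$. This proves item~(\ref{g3}) of Theorem~\ref{global}, and the existence in item~(\ref{g1}).

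\section{Compact surfaces}\label{compact}

Let $S$ be a compact oriented surface with a quasihomogeneous connection $\nabla$, and let $\Sigma\neq\emptyset$ be the closed set where $\K$ is not transitive. Theorem~\ref{local} applies at each point of $\Sigma$. So $\K$ is isomorphic either to $\mathfrak{sl}(2,\R)$ or to the nonabelian two-dimensional algebra $\mathfrak{aff}(\R)$.

\subsection{The algebra $\mathfrak{sl}(2,\R)$ does not occur}
In this case $\Sigma$ is finite and its points are of Type $\III$. As $S\setminus\Sigma$ is connected, $\nabla$ is everywhere locally isomorphic to one connection~(\ref{III}). For that connection, the local $\K$-invariant $2$-forms $\omega$ and vector fields are the constant multiples of $dx\wedge dy$ and of $E$. Among these fields, $E$ is singled out by $\mathcal{L}_E\omega=2\omega$, so it is globally defined on $S$. Its zeros are the points of $\Sigma$ and have index one, so $S$ is a sphere. An invariant area form $\omega$ therefore exists globally, and $2\int_S\omega=\int_Sd(i_E\omega)=0$, which is absurd.

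\subsection{The algebra $\mathfrak{aff}(\R)$}
Now $\Sigma$ is locally the line $\{x=0\}$ of a normal form, so it is a finite union of disjoint circles. The direction of $[\K,\K]$ extends across $\Sigma$ as $\ker dx$, and gives a line field on $S$ tangent to $\Sigma$. By the Poincar\'e--Hopf theorem, $S$ is a torus that $\Sigma$ cuts into annuli. The universal cover $M$ is thus a union of lines $\ell_j$, $j\in\Z$, and of open strips $C_j$ bounded by $\ell_j$ and $\ell_{j+1}$. Let $g$ be a deck transformation generating the fundamental group of the annuli. It preserves each line and each strip.

Fix a basis of $\K$ on $M$ with $[A,B]=B$. Using the maps~(\ref{maps}), we find around each point of $\ell_j$ an \emph{adapted} chart, in which $\nabla$ is in normal form, $A$ and $B$ are given by~(\ref{fields}), and $C_j$ lies in $\{x>0\}$. By Lemma~\ref{rigid}, two adapted charts have the same $n$ and $m$ and differ by $(x,v)\mapsto(px,v)$. So $v$ defines a meromorphic function $v_j$ near $\ell_j$. It solves~(\ref{uv}), and therefore extends to $C_{j-1}$ and $C_j$. On both strips,
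\[
Z_j=-A-v_jB
\]
is a marking with weights $(-1/n,m/n)$. Since the maps~(\ref{maps}) preserve $X$, the field $Z_j$ does not depend on the basis $(A,B)$, and is invariant under $g$.

\subsubsection{The holonomy}
We claim that \emph{$A$ can be chosen invariant under $g$}. Write $g^*A=A+rB$ and $g^*B=qB$. On $C_j$, take $u$ and $Y=-uB$ as in Section~\ref{markings}. Then $u\circ g=\kappa u$ for a constant $\kappa$, and $g^*Y=\mu Y$ with $\mu=\kappa q$. Since $g$ preserves $Z_j$, the connection and the orientation, we have $\mu>0$ and $(\mu\gamma,\mu\phi,\mu^2\epsilon)=(\gamma,\phi,\epsilon)\neq0$. Thus $\mu=1$, and $Y$ is invariant under $g$.

If $q=1$, then $u$ descends to the annulus $C_j/\langle g\rangle$. In an adapted chart at either boundary, $u$ is a positive multiple of $|x|^{-n}$, so it tends to $+\infty$ at both ends and has a minimum. This contradicts $Au=-u$. Hence $q\neq1$, and we replace $A$ by the invariant field $A+\frac r{1-q}B$, changing the adapted charts accordingly.

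The field $A$ now descends to the circle $\ell_j/\langle g\rangle$, where it reads $-\frac mny\partial_y$ in adapted charts. All its zeros are attracting, which on a circle means that it has none. Therefore \emph{$y\neq0$ along $\ell_j$ in every adapted chart}.

\subsubsection{The annuli}
On $C_j$ let $h=v_j/u$. It is invariant under $g$, because $Z_j=-A+hY$, and it has no critical points, because $Bh=1/u$. Near $\ell_j$ it is a constant multiple of $x^my$, so it tends to $0$ there. In the same way $v_{j+1}/u$ tends to $0$ at $\ell_{j+1}$, and $v_j-v_{j+1}=du$ for a constant $d$. So $h$ extends continuously to the closed annulus, with the boundary values $0$ and $d$. Having no interior extremum, it lies strictly between them. Consequently $d\neq0$, $Z_j\neq Z_{j+1}$, and
\begin{equation}\label{sign}
0<\frac{v_j}{v_j-v_{j+1}}<1\qquad\text{on }C_j.
\end{equation}

\subsubsection{Crossing a line}
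Take an adapted chart at a point of $\ell_j$. For $x>0$ we have $v_j-v_{j+1}=\lambda x^{-n}$ with $\lambda\neq0$. In the notation of~(\ref{fields}), this says that $Z_{j+1}=X-\lambda Y$. By Lemma~\ref{two}, $(\gamma,\phi)\neq0$, and so $n\in\Z$. Then~(\ref{frame}) holds on both sides of $\ell_j$, and $X-\lambda Y$ is also a marking for $x<0$, with the same weights. As $C_{j-1}$ has only two markings, this one is $Z_{j-1}$. Hence $\ell_{j-1}$ and $\ell_{j+1}$ have the same $n$ and $m$, and $v_j-v_{j-1}=\lambda x^{-n}$ for $x<0$.

Applying~(\ref{sign}) to $C_j$ and to $C_{j-1}$, we find that $x^my/\lambda>0$ on both sides of $\ell_j$. Since $y\neq0$, \emph{$m$ is even}. We conclude that $\nabla$ is of Type $\mathrm{T}(n_1)$ along the even lines and of Type $\mathrm{T}(n_2)$ along the odd ones, for some integers $n_1,n_2\geq2$. After shifting the indices, $n_1\leq n_2$.

\subsubsection{The isomorphism}
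On each strip, let $v=v_j$ for its even boundary line $\ell_j$, and $w=-v_j$ for its odd one. The map $(v,w)$ sends $A$, $B$ and the two markings to the fields $A$, $B$, $X_1$, $X_2$ of Section~\ref{globalmodels}. By Lemma~\ref{two}, it sends $\nabla$ to $D$. It remains to find global coordinates $(s,t)$ on $M$ in which this map is~(\ref{Phi}).

By~(\ref{sign}), $v/w$ is positive on the strips. It is invariant under $g$ and $A$, and has no critical points, since $B(v/w)=(v+w)/w^2$. Write $\sim$ for equality up to a nonvanishing analytic factor. The previous paragraph shows that, on both sides of each line,
\begin{equation}\label{orders}
\begin{aligned}
&v\sim x^{m_1-n_1},&&w\sim x^{-n_1}&&\text{near an even line},\\
&v\sim x^{-n_2},&&w\sim x^{m_2-n_2}&&\text{near an odd line}.
\end{aligned}
\end{equation}
There is thus a unique continuous function $s$ on $M$, equal to $j\pi/2$ on $\ell_j$ and mapping $C_j$ to $(j\pi/2,(j+1)\pi/2)$, such that
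\[
\frac vw=\frac{\sin^{m_1}s}{\cos^{m_2}s}.
\]
Near $\ell_j$, extracting an $m_1$-th or $m_2$-th root of this equation shows that $s$ is analytic and that $s-j\pi/2\sim x$. So $s$ is an analytic submersion, and $As=0$. By~(\ref{orders}), the function $v\sin^{n_1-m_1}s\,\cos^{n_2}s$ is analytic and nowhere zero on $M$. Replacing $B$ by $-B$ if necessary, we write it as $e^{-t}$. Then $At=1$, and~(\ref{Phi}) holds.

The function $s$ induces a proper submersion $M/\langle g\rangle\to\R$. This is a trivial bundle with fiber the circle $\ell_0/\langle g\rangle$. Hence each level of $s$ in $M$ is a single complete orbit of $A$, which $t$ maps bijectively onto $\R$. Thus $(s,t):M\to\R^2$ is an analytic diffeomorphism, and it carries $\nabla$ to $\nabla_{n_1,n_2}$. Composing it with $s\mapsto-s$ if necessary, we may assume that it preserves orientation. This proves item~(\ref{g2}) of Theorem~\ref{global}.

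Finally, a connection on $\R^2$ satisfying the conditions of item~(\ref{g1}) has a compact oriented quotient, by a subgroup of index at most two of the given group. By what we have just proved, it is isomorphic to one of the models, and the types that occur determine which one. The proof of Theorem~\ref{global} is complete.

\begin{thebibliography}{BGG19}

\bibitem[Amo79]{Am} A.~M. Amores, \emph{Vector fields of a finite type $G$-structure}, J. Differential Geom. \textbf{14} (1979), 1--6.

\bibitem[BGG19]{BGG} M.~Brozos-V\'azquez, E.~Garc\'ia-R\'io and P.~Gilkey, \emph{On distinguished local coordinates for locally homogeneous affine surfaces}, arXiv:1901.03523.

\bibitem[DG13]{DG} S.~Dumitrescu and A.~Guillot, \emph{Quasihomogeneous analytic affine connections on surfaces}, J. Topol. Anal. \textbf{5} (2013), 491--532; arXiv:1304.5502.

\bibitem[DM14]{DM} S.~Dumitrescu and K.~Melnick, \emph{Quasihomogeneous three-dimensional real analytic Lorentz metrics do not exist}, arXiv:1406.2302.

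\bibitem[Dum09]{Du} S.~Dumitrescu, \emph{Locally homogeneous rigid geometric structures on surfaces}, arXiv:0907.4072.

\bibitem[Gro88]{Gr} M.~Gromov, \emph{Rigid transformations groups}, G\'eom\'etrie diff\'erentielle, Travaux en Cours \textbf{33}, Hermann, Paris, 1988, 65--139.

\bibitem[GS14]{GS} A.~Guillot and A.~S\'anchez Godinez, \emph{A classification of locally homogeneous affine connections on compact surfaces}, arXiv:1404.5249.

\bibitem[KN63]{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry, Vol.~I}, Interscience, New York, 1963.

\bibitem[Nom60]{No} K.~Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. (2) \textbf{72} (1960), 105--120.

\bibitem[Opo04]{Op} B.~Opozda, \emph{A classification of locally homogeneous connections on 2-dimensional manifolds}, Differential Geom. Appl. \textbf{21} (2004), 173--198.

\end{thebibliography}

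\end{document}
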